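# Renormalization of the electroweak chiral Lagrangian at $O(p^6)$: anomalous couplings in the loop and the two-loop Higgs–photon couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive in closed form the one-loop divergences of the bosonic electroweak chiral Lagrangian with one insertion of an arbitrary $O(p^4)$ operator. The Higgs functions are arbitrary, and Higgs, Goldstone and vector bosons all circulate in the loop. We also compute the two-loop divergences for external photons and Higgs bosons, to second order in the photon field. Together these give the complete $O(p^6)$ renormalization group equations for the couplings of two photons to any number of Higgs bosons. The $h\gamma\gamma$ coupling has no double pole at two loops. It has a simple pole proportional to $g^2\kappa_V(\kappa_{2V}-\kappa_V^2)$.

## I. Introduction

The radiative corrections generated by the anomalous couplings of the electroweak chiral Lagrangian (EWCL) [1] have been debated since the early 1990s [2]. Yan [3] renormalized the nonlinear standard model (SM) and the Higgsless $O(p^2)$ Lagrangian at one loop. He left open the inclusion of the $O(p^4)$ operators and the extension to two loops. Both questions belong to order $p^6$.

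The one-loop renormalization of the leading-order Lagrangian is now complete, including arbitrary Higgs functions, fermions and custodial breaking [4–7]. Beyond that order, the results known to us are partial:

- Refs. [8] inserted the anomalous couplings of the Higgsless theory and kept the divergences of $O(p^4)$ form.
- The geometric formula of Ref. [9] includes vector loops but is restricted to two-derivative Lagrangians.
- Refs. [10] treat four-derivative insertions and two loops, with only scalars in the loops.
- Two-loop results with vector loops exist for linearly realized theories through dimension six [11].

The new points of this paper are the following.

1) Eq. (14) gives the complete one-loop divergence linear in any bosonic $O(p^4)$ operator, on an arbitrary background.

2) Eq. (19) evaluates it for all amplitudes with external Higgs bosons and photons.

3) Eq. (25) gives the two-loop divergence quadratic in the photon field. It includes vector loops and is exact in the Higgs field.

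4) Eqs. (27)–(29) are the resulting complete $O(p^6)$ renormalization group equations (RGE) for the $h^n\gamma\gamma$ couplings. They also extend the running of the electric charge in the Higgsless EWCL to two loops.

The tools are established ones. The covariant expansion and gauge fixing follow Refs. [4,6,9]. The coincidence limits of Sec. V are known [10,12,13], and we rederive them to fix our conventions. The treatment of factorizable graphs is that of Ref. [10].

We work in Euclidean space with $d=4-2\epsilon$, use the $\overline{\rm MS}$ scheme, and write $\bar\epsilon=16\pi^2\epsilon$. As in Ref. [3], fermions are omitted.

## II. The $SU(2)\times U(1)$ Lagrangian with a nonlinearly realized Higgs boson

We take $\mathcal L=\mathcal L_2+O$, with

$$
\begin{aligned}
\mathcal L_2&=\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+\tfrac12(\partial h)^2+\tfrac14r(h)^2\,{\rm tr}(D_\mu U^\dagger D_\mu U)+V(h)\\
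&=\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+\tfrac12u_\mu\!\cdot u_\mu+V,\qquad u_\mu=\partial_\mu\phi+A^a_\mu t_a .
\end{aligned}\tag{1}
$$

The field $\phi=(h,U)$ takes values in a manifold with metric $dh^2+r^2d\Omega_3^2$. The SM has $r=v+h$. The Higgsless theory has $r=v$, with $h$ dropped.

The index $a$ runs over $1,2,3,B$. The Killing vectors $t_a$ contain the gauge couplings, and so do the $SU(2)$ structure constants $f_{abc}=g\epsilon_{abc}$. We define

$$
\rho=r'/r,\qquad m=gr/2,\qquad m_Z=m/c_W,\qquad \mathcal M^2=2m^2+m_Z^2 .
$$

Let $\tau_ax=\nabla_xt_a$, which is an antisymmetric matrix. In an orthonormal frame $e_0=\partial_h,e_1,e_2,e_3$ at $U=1$, and for $a,b\le3$,

$$
\begin{aligned}
t_a&=m\,e_a,&\tau_ae_0&=\tfrac g2r'e_a,&\tau_ae_b&=\tfrac g2(\epsilon_{abc}e_c-r'\delta_{ab}e_0),\\
t_B&=-\tfrac{g'}{g}m\,e_3,&\tau_Be_0&=-\tfrac{g'}2r'e_3,&\tau_Be_b&=\tfrac{g'}2(\epsilon_{3bc}e_c+r'\delta_{3b}e_0).
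\end{aligned}\tag{2}
$$

The sectional curvature is $K=-r''/r$ in planes containing $e_0$, and $K_\pi=(1-r'^2)/r^2$ in planes orthogonal to $e_0$. Our sign convention is $R(x,y)z=K[x(y\cdot z)-y(x\cdot z)]$ on a space of constant curvature $K$. The Killing vectors satisfy

$$
\tau_at_b-\tau_bt_a=f_{abc}t_c,\qquad \nabla_x\tau_a=R(x,t_a).\tag{3}
$$

Integration by parts and the equations of motion (EOM) bring every bosonic $O(p^4)$ operator to a form containing only $\phi$, $u_\mu$ and $F_{\mu\nu}$ [1,14]. We therefore let $O(\phi,u,F)$ be any gauge-invariant function of these variables. It may violate custodial symmetry or CP.

Derivatives and gauge couplings have chiral dimension one, and $V$ has dimension two. The $O(p^6)$ divergences then have two sources: one loop with one insertion of $O$, and two loops of $\mathcal L_2$.

## III. The background field method, the EOM and the gauge fixing term

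We split the fields as $\phi\to\exp_\phi(\xi)$ and $A\to A+a$. In a frame transported along the geodesic, the first and second variations are

$$
\begin{aligned}
\delta u_\mu&\equiv w_\mu=\nabla_\mu\xi+a^a_\mu t_a,&\delta^2u_\mu&=R(\xi,u_\mu)\xi+2a^a_\mu\tau_a\xi,\\
\delta F^a_{\mu\nu}&\equiv b^a_{\mu\nu}=\nabla_\mu a^a_\nu-\nabla_\nu a^a_\mu,&\delta^2F^a_{\mu\nu}&=2f_{abc}a^b_\mu a^c_\nu .
\end{aligned}\tag{4}
$$

The derivative $\nabla_\mu$ is covariant in both tangent and adjoint indices. Its curvature is $Y={\rm diag}(\Omega,\mathbb F)$, where

$$
\Omega_{\mu\nu}=R(u_\mu,u_\nu)+F^a_{\mu\nu}\tau_a,\qquad \mathbb F^{ab}_{\mu\nu}=f_{acb}F^c_{\mu\nu}.\tag{5}
$$

The EOM of $\mathcal L_2$ are $\nabla_\mu u_\mu={\rm grad}\,V$ and $\nabla_\mu F^a_{\mu\nu}=t_a\cdot u_\nu$. We fix the gauge with

$$
\mathcal L_{GF}=\tfrac12(\nabla_\mu a^a_\mu+t_a\cdot\xi)^2 .\tag{6}
$$

The ghost operator is $-\nabla^2+M$, with $M_{ab}=t_a\cdot t_b$. It does not depend on $O$.

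## IV. The quadratic forms of the one-loop Lagrangian

Define $n^a_\mu=\nabla_\mu t_a=\tau_au_\mu$. By Eq. (4), the mixed terms in $\delta^2\mathcal L_2$ are

$$
2a^a_\mu t_a\cdot\nabla_\mu\xi-2a^a_\mu n^a_\mu\cdot\xi\;\simeq\;-2(\nabla\cdot a^a)\,t_a\cdot\xi-4a^a_\mu n^a_\mu\cdot\xi ,
$$

where $\simeq$ denotes equality up to a total derivative. The gauge fixing term cancels the first term on the right.

With $\eta=(\xi,a)$, the quadratic Lagrangian becomes $\frac12\eta^T(-\nabla^2+X)\eta$, where

$$
X=\begin{pmatrix}P&-2n\\-2n^T&Q\end{pmatrix},\qquad
\begin{aligned}P&=\nabla\nabla V+t_at_a^T-R(\,\cdot\,,u_\rho)u_\rho,\\ Q^{ab}_{\mu\nu}&=M_{ab}\delta_{\mu\nu}-2\mathbb F^{ab}_{\mu\nu}.\end{aligned}\tag{7}
$$

To first order in $O$, the one-loop effective action is

$$
\tfrac12{\rm Tr}\ln(-\nabla^2+X)-{\rm Tr}\ln(-\nabla^2+M)+\tfrac12\!\int\!\delta^2O ,\tag{8}
$$

with the last term averaged using the propagator $(-\nabla^2+X)^{-1}$. We write the pole of Eq. (8) as $\bar\epsilon^{-1}\int(\mathcal D^{(0)}+\mathcal D^{(1)})$, where $\mathcal D^{(1)}$ is the part linear in $O$.

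The sum is gauge independent on solutions of the EOM of $\mathcal L_2+O$. In $\mathcal D^{(1)}$ the EOM of $\mathcal L_2$ may be used, because the error is of second order in $O$. They may not be used in $\mathcal D^{(0)}$.

## V. Evaluating the traces and logarithms

The heat kernel is $(4\pi t)^{-d/2}e^{-z^2/4t}\sum_k t^k\mathsf a_k$, with $z=x-x'$. The pole in the Taylor expansion of the propagator is therefore $\bar\epsilon^{-1}(\mathsf a_1-\frac14z^2\mathsf a_2+\dots)$.

In Fock–Schwinger gauge, $\mathsf a_0=1$ and $(k+z\cdot\partial)\mathsf a_k=(\nabla^2-X)\mathsf a_{k-1}$. With $J_\mu=\nabla_\rho Y_{\rho\mu}$, this recursion gives

$$
\begin{aligned}
\mathsf a_1={}&-X-z_\mu(\tfrac12\nabla_\mu X+\tfrac16J_\mu)\\
&-z_\mu z_\nu(\tfrac16\nabla_\mu\nabla_\nu X+\tfrac1{12}\nabla_\mu J_\nu-\tfrac1{12}Y_{\mu\rho}Y_{\nu\rho})+\dots,\\
\mathsf a_2={}&\tfrac12X^2-\tfrac16\nabla^2X+\tfrac1{12}Y_{\rho\sigma}Y_{\rho\sigma}+\dots
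\end{aligned}\tag{9}
$$

From now on, $\langle\dots\rangle$ denotes the coefficient of $1/\bar\epsilon$ in a correlator at coincident points. We differentiate Eq. (9) and move one derivative to the second point with the product rule. This gives

$$
\langle\eta\eta^T\rangle=-X,\qquad
\langle\nabla_\mu\eta\,\eta^T\rangle=-\tfrac12\nabla_\mu X-\tfrac16J_\mu,\qquad
\langle\nabla_\mu\eta\,\nabla_\nu\eta^T\rangle=\Pi_{\mu\nu}[Y,X],\tag{10}
$$

$$
\begin{aligned}
\Pi_{\mu\nu}[Y,X]={}&-\tfrac16\nabla_{(\mu}\nabla_{\nu)}X-\tfrac14\{Y_{\mu\nu},X\}+\tfrac1{12}(\nabla_\mu J_\nu-\nabla_\nu J_\mu)\\
&-\tfrac1{12}\{Y_{\mu\rho},Y_{\nu\rho}\}+\delta_{\mu\nu}\big(\tfrac14X^2-\tfrac1{12}\nabla^2X+\tfrac1{24}Y_{\rho\sigma}Y_{\rho\sigma}\big).
\end{aligned}\tag{11}
$$

The two logarithms in Eq. (8) give the known leading-order result,

$$
\mathcal D^{(0)}=-\tfrac14{\rm tr}P^2-2n^a_\mu\!\cdot n^a_\mu-\tfrac12{\rm tr}M^2-\tfrac1{24}{\rm tr}\,\Omega_{\mu\nu}\Omega_{\mu\nu}+\tfrac{11}{12}{\rm tr}\,\mathbb F_{\mu\nu}\mathbb F_{\mu\nu}.\tag{12}
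$$

## VI. One-loop divergences with $O(p^4)$ operators

The variation $\delta^2O$ depends on the quantum fields only through $\xi$ and the four quantities in Eq. (4). We substitute the blocks (7) into Eqs. (10) and (11) and obtain

$$
\begin{aligned}
\langle\xi\xi^T\rangle&=-P,\\
\langle w_\mu\xi^T\rangle&=-\tfrac12\nabla_\mu P-\tfrac16\nabla_\rho\Omega_{\rho\mu}+2t_an_\mu^{aT},\\
\langle w_\mu w_\nu^T\rangle&=\Pi_{\mu\nu}[\Omega,P]+\delta_{\mu\nu}n^a_\rho n^{aT}_\rho+(\nabla_\mu n^a_\nu)t_a^T+t_a\nabla_\nu n^{aT}_\mu-t_aQ^{ab}_{\mu\nu}t_b^T,\\
\langle b^a_{\mu\nu}\,\xi\rangle&=R(u_\mu,u_\nu)t_a+F^c_{\mu\nu}\tau_at_c,\\
\langle b^a_{\mu\alpha}w_\nu\rangle&=S^a_{\mu\alpha\nu}-S^a_{\alpha\mu\nu},\\
\langle b^a_{\mu\alpha}b^b_{\nu\beta}\rangle&=T^{ab}_{\mu\alpha\nu\beta}-T^{ab}_{\alpha\mu\nu\beta}-T^{ab}_{\mu\alpha\beta\nu}+T^{ab}_{\alpha\mu\beta\nu},\\
\langle\delta^2u_\mu\rangle&=-P^{jk}R(e_j,u_\mu)e_k+4\tau_an^a_\mu,\\
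\langle\delta^2F^a_{\mu\nu}\rangle&=4f_{abc}\mathbb F^{bc}_{\mu\nu}.
\end{aligned}\tag{13}
$$

The fourth line uses Eq. (3) and the Bianchi identity. The auxiliary tensors are

$$
\begin{aligned}
S^a_{\mu\alpha\nu}={}&\tfrac13\nabla_{(\mu}\nabla_{\nu)}n^a_\alpha+\tfrac12\big(\mathbb F^{ab}_{\mu\nu}n^b_\alpha-\Omega_{\mu\nu}n^a_\alpha\big)\\
&+\delta_{\mu\nu}\big(\tfrac16\nabla^2n^a_\alpha-\tfrac12Pn^a_\alpha-\tfrac12Q^{ab}_{\alpha\beta}n^b_\beta\big)
-\big(\tfrac12\nabla_\mu Q^{ab}_{\alpha\nu}+\tfrac16\delta_{\alpha\nu}\nabla_\rho\mathbb F^{ab}_{\rho\mu}\big)t_b,\\
T^{ab}_{\mu\alpha\nu\beta}={}&\big(\Pi_{\mu\nu}[\mathbb F,Q]\big)^{ab}_{\alpha\beta}+\delta_{\mu\nu}\,n^a_\alpha\!\cdot n^b_\beta .
\end{aligned}
$$

Let $O_u$ and $O_F$ be the derivatives of $O$ with respect to $u$ and $F$. Let $\nabla O$ be the covariant derivative in $\phi$, with $u$ parallel transported and $F$ fixed. The chain rule gives

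$$
\boxed{\begin{aligned}
\mathcal D^{(1)}={}&\tfrac12\nabla\nabla O\,\langle\xi\xi\rangle+\nabla O_u\langle w\xi\rangle+\nabla O_F\langle b\,\xi\rangle+\tfrac12O_{uu}\langle ww\rangle\\
&+O_{Fu}\langle b\,w\rangle+\tfrac12O_{FF}\langle b\,b\rangle+\tfrac12O_u\langle\delta^2u\rangle+\tfrac12O_F\langle\delta^2F\rangle ,
\end{aligned}}\tag{14}
$$

with all indices contracted.

Eqs. (2), (13) and (14) determine every one-loop divergence linear in the anomalous couplings, for any number of external fields. We have not used the chiral dimension of $O$, so the result also holds for operators such as $F^3$, $F^2u^2$ and $u^6$.

## VII. One-loop divergences in the Higgs–photon sector

Consider the background $U=1$, $W=Z=0$, with a Higgs field $h(x)$ and a photon field. The EOM reduce to $\Box h=V'$ and $\partial_\mu F_{\mu\nu}=0$. We write

$$
\mathcal F=eF,\quad E_{\mu\nu}=\mathcal F_{\mu\rho}\mathcal F_{\nu\rho},\quad \hat E_{\mu\nu}=E_{\mu\nu}-\tfrac14\delta_{\mu\nu}\mathcal F^2,\quad h_\mu=\partial_\mu h,\quad \ell_\mu=\rho h_\mu ,
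$$

$$
p=\rho V'-K(\partial h)^2 .
$$

On shell, $p=\Box r/r$.

The fluctuations now decouple. The photon is free, and $\hat h=\xi^0$ has $P=V''$. Each massive vector $A=1,2,Z$, with mass $M_A=m,m,m_Z$, forms a block with its Goldstone boson. In this block $P=M_A^2+p$ and $n_\mu=M_A\ell_\mu$. On the charged pair, $\Omega=\mathbb F=\mathcal FI$, where $Ie_1=e_2$ and $I^2=-1$.

Eq. (12) becomes

$$
\mathcal D^{(0)}=-\tfrac74\mathcal F^2-\tfrac14V''^2-\tfrac14\sum_A\big(3M_A^4+2M_A^2p+8M_A^2\ell^2+p^2\big).\tag{15}
$$

It is convenient to express $O$ in the unitary-gauge fields. To first order, their fluctuations are $W_\mu=(w_\mu-\ell_\mu\xi)/M_A$. Their curls are $\mathcal W_{\mu\nu}=b_{\mu\nu}+\mathcal F_{\mu\nu}I\xi/m$, where the last term is absent for the $Z$.

The most general C- and P-even $O(p^4)$ Lagrangian takes the form

$$
\begin{aligned}
O={}&\tfrac14(\Theta-e^{-2})\mathcal F^2+\omega(\partial h)^4+\tfrac12(\Delta\kappa+H_W)\mathcal F_{\mu\nu}\Lambda_{\mu\nu}\\
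&+\sum_A\Big[\tfrac14H_A\mathcal W^A_{\mu\nu}\mathcal W^A_{\mu\nu}+\alpha_AM_Ah_\mu\mathcal W^A_{\mu\nu}W^A_\nu+M_A^2C^A_{\mu\nu}W^A_\mu W^A_\nu\Big]+\dots,
\end{aligned}\tag{16}
$$

$$
\Lambda_{\mu\nu}=W^1_\mu W^2_\nu-W^2_\mu W^1_\nu,\qquad C^A_{\mu\nu}=\big(\beta_A+\lambda_A(\partial h)^2\big)\delta_{\mu\nu}+\zeta_Ah_\mu h_\nu .
$$

All coefficients are arbitrary functions of $h$, and the label $W$ stands for $A=1,2$. The function $\Theta(h)$ is the field-dependent inverse squared charge, so its Taylor coefficients are the $h^n\gamma\gamma$ couplings. The function $\Delta\kappa(h)$ is the anomalous magnetic moment of the $W$.

Terms that only shift $V$ or the Higgs kinetic term have been absorbed into $\mathcal L_2$. The dots denote terms linear in $Z$, or of higher than second order in $W$ and $Z$. These do not contribute, since the $Z$ block mixes with neither $\hat h$ nor the photon.

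Eq. (13) gives, for each block,

$$
\begin{aligned}
M_A^2\langle W_\mu W_\nu^T\rangle&=\Sigma^A_{\mu\nu}+\tfrac12(3m^2-p)\mathcal F_{\mu\nu}I+\tfrac16\hat E_{\mu\nu},\\
\langle\mathcal W_{\mu\nu}W_\nu\rangle&=p\,\ell_\mu-\tfrac12\partial_\mu p,\\
\langle\mathcal W_{\mu\nu}\mathcal W_{\mu\nu}\rangle&=6M_A^2(M_A^2-p)+(3-p/m^2)\mathcal F^2 .
\end{aligned}\tag{17}
$$

The last two lines are for one real field, and the terms containing the photon field are absent for the $Z$. The remaining tensor is

$$
\begin{aligned}
\Sigma^A_{\mu\nu}={}&-\tfrac34M_A^4\delta_{\mu\nu}+M_A^2\Big[\tfrac53(\partial_\mu\ell_\nu-\ell_\mu\ell_\nu)+\delta_{\mu\nu}\big(\tfrac13p+\tfrac56\ell^2\big)\Big]\\
&+\delta_{\mu\nu}\big(\tfrac14p^2-\tfrac1{12}\Box p\big)-\tfrac16\partial_\mu\partial_\nu p+\ell_{(\mu}\partial_{\nu)}p-p\,\ell_\mu\ell_\nu .
\end{aligned}
$$

In particular, $\langle\Lambda_{\mu\nu}\rangle=(p/m^2-3)\mathcal F_{\mu\nu}$.

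The field equation of $W$ provides a test of these expressions. For the charged pair it requires

$$
\partial_\mu\langle\mathcal W_{\mu\nu}W_\nu\rangle=\tfrac12\langle\mathcal W^2\rangle+m^2\langle W^2\rangle+\mathcal F_{\mu\nu}\langle\Lambda_{\mu\nu}\rangle ,
$$

summed over both components. Eq. (17) satisfies this identity.

The unitary-gauge fields also have second variations. For the neutral vectors these consist of $\epsilon_{ab}a^a\xi^b$, $\epsilon_{ab}\xi^a\nabla\xi^b$ and derivatives of $\hat h\xi^3$. The poles of all three vanish on this background. For the Higgs field, the geodesic equation gives $\delta^2h=\rho\sum_{i=1}^3(\xi^i)^2$, so that

$$
\langle\delta^2h\rangle=-\rho(\mathcal M^2+3p).\tag{18}
$$

We average the quadratic part of Eq. (16) and add $\frac12\langle\delta^2h\rangle\,\delta O/\delta h$. The function $H_W$ cancels from the coefficient of $\mathcal F^2$, and we find

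$$
\begin{aligned}
\mathcal D^{(1)}\simeq{}&\Big[\tfrac12\Delta\kappa\Big(\frac p{m^2}-3\Big)-\tfrac18V''\Theta''-\tfrac18\rho(\mathcal M^2+3p)\Theta'\Big]\mathcal F^2+\tfrac13\zeta_Wh_\mu h_\nu\hat E_{\mu\nu}\\
&+\sum_A\Big[\tfrac32H_AM_A^2(M_A^2-p)+\alpha_AM_Ah_\mu\big(p\ell_\mu-\tfrac12\partial_\mu p\big)+C^A_{\mu\nu}\Sigma^A_{\mu\nu}\Big]\\
&-\tfrac12\omega''V''(\partial h)^4-2\omega'(\partial h)^2h_\mu\partial_\mu V''+\omega\big[2(\partial h)^2\delta_{\mu\nu}+4h_\mu h_\nu\big]\Pi_{\mu\nu}[0,V'']\\
&-\tfrac12\rho(\mathcal M^2+3p)\big[\omega'(\partial h)^4-4\partial_\mu\big(\omega(\partial h)^2h_\mu\big)\big].
\end{aligned}\tag{19}
$$

## VIII. Two-loop divergences in the Higgs–photon sector

We now compute the two-loop pole of $\mathcal L_2$ on the same background, to second order in $\mathcal F$. By charge conjugation and chiral counting, these are the only $O(p^6)$ terms containing photons.

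Subdivergences are subtracted graph by graph. The subtractions differ from the expansion of the gauge-invariant one-loop counterterm by a field redefinition and a BRST-exact term [15]. These do not affect the on-shell simple pole.

### Which graphs contribute

The cubic vertices contain no background $F$ and at most one derivative of a quantum field. A sunset graph therefore has degree of divergence at most four. The value four requires a derivative at both vertices.

Each factor of $\mathcal F$ lowers the degree by two. An overall divergence quadratic in $\mathcal F$ thus leaves no room for an insertion of $P$, $M$ or $n$, or for a derivative acting on the background.

The cubic vertices with one derivative are the Yang–Mills and ghost vertices, together with

$$
a^a_\mu\,\nabla_\mu\xi\cdot\tau_a\xi\qquad\text{and}\qquad\tfrac23\nabla_\mu\xi\cdot R(\xi,u_\mu)\xi .\tag{20}
$$

Without an insertion of $n$, a scalar line cannot turn into a vector line. Each vertex therefore pairs only with itself.

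A subtracted figure-eight graph has a pole equal to minus the product of the poles of its two loops [10]. The quartic vertices contain no $F$. The only one with two derivatives is $\nabla_\mu\xi\cdot R(\xi,\nabla_\mu\xi)\xi$.

On our background, the ghost pole and the poles of $\xi\xi$, $\xi\nabla\xi$, $a\xi$ and $a\nabla\xi$ do not depend on $\mathcal F$. The same holds for the contracted product $\nabla_\mu\xi\nabla_\mu\xi^T$. By the field equation, which is valid in $d$ dimensions, its pole is the scalar block of $X^2-\frac12\nabla^2X$. Finally, $\langle aa\rangle$ is linear in $\mathcal F$. Hence only the four-vector vertex gives a figure-eight pole quadratic in $\mathcal F$.

Three contributions remain: (i) the Yang–Mills and ghost graphs, (ii) the sunset of the first vertex in Eq. (20), and (iii) the sunset of the second.

### Graphs (i) and (ii)

Decompose the three lines of graph (ii) into states of charges $q_i$, $q_j$ and $q_a$. Its pole is $\sum|\tau_{a,ij}|^2$ times a quadratic form in these charges, symmetric in $i$ and $j$. By charge conservation, this form is a combination of $q_i^2+q_j^2$ and $q_a^2$ with universal coefficients.

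In a renormalizable gauge theory, $\tau_a$ is the matrix of a linear representation and graph (iii) is absent. Graphs (i) and (ii) then give the whole two-loop background-field counterterm, which has only a simple pole [16].

The known two-loop $\beta$ function for real scalars [17] can be written as $de^{-2}/d\ln\mu=-2\mathcal B/(16\pi^2)^2$, with

$$
\mathcal B=\sum_{a,i,j}|\tau_{a,ij}|^2\big(q_i^2+q_j^2+\tfrac13q_a^2\big)-\tfrac{34}3\sum_aq_a^2C_a .\tag{21}
$$

Here $C_a$ is the adjoint Casimir including the squared coupling, which is $2g^2$ for $SU(2)$.

Abelian theories fix the first universal coefficient, and non-Abelian theories fix the second. Eq. (21) therefore holds for any antisymmetric, charge-conserving $\tau_a$, even when these matrices do not represent the gauge algebra.

Eq. (2) gives

$$
\sum|\tau|^2(q_i^2+q_j^2)=g^2(r'^2+2)+g'^2,\qquad \sum|\tau|^2q_a^2=g^2(r'^2+1).
$$

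Graphs (i) and (ii) thus contribute $\mathcal B\mathcal F^2/[8(16\pi^2)^2\epsilon]$, with

$$
\mathcal B=g'^2-43g^2+\tfrac43g^2r'^2 .\tag{22}
$$

### Graph (iii)

This graph also occurs in $\gamma\gamma\to\pi^0\pi^0$ [18] and in Ref. [10]. We compute it directly.

Derivatives of the background can be dropped. The vertex then becomes $-Kh_\mu\,\xi_\perp^2\,\partial_\mu\hat h$, where $\xi_\perp^2=\sum_{i=1}^3(\xi^i)^2$. The graph equals

$$
2K^2h_\mu h_\nu\int d^dz\;\partial_\mu\partial_\nu G_0(z)\,|\Delta(z)|^2 .
$$

Here $G_0$ is the massless propagator, and $\Delta$ is the charged propagator with an infrared regulator mass $m_0$. To second order in $\mathcal F$,

$$
|\Delta|=\int_0^\infty\!\frac{ds}{(4\pi s)^{d/2}}\,e^{-m_0^2s-z^2/4s}\Big(1-\frac{s^2}{12}\mathcal F^2-\frac s{12}zEz\Big).
$$

With proper times $s$ and $t$, and $\sigma=st/(s+t)$, the required Gaussian integrals are

$$
\int\partial_\mu\partial_\nu G_0\,e^{-z^2/4\sigma}=-\frac{\delta_{\mu\nu}}d,\qquad
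\int\partial_\mu\partial_\nu G_0\;zEz\;e^{-z^2/4\sigma}=\frac{4\sigma}{d+2}\Big(E_{\mu\nu}-\frac{\delta_{\mu\nu}}d\mathcal F^2\Big).
$$

The proper-time integrals then factorize. With $N=(4\pi)^{-d/2}\Gamma(1+\epsilon)m_0^{-2\epsilon}$, the graph is

$$
-2K^2N^2h_\mu h_\nu\left[\frac{\delta_{\mu\nu}\mathcal F^2}{6d\,\epsilon(1-\epsilon)}+\frac{E_{\mu\nu}-\delta_{\mu\nu}\mathcal F^2/d}{3(d+2)\epsilon^2}\right].\tag{23}
$$

The self-energy subgraph of the charged line has the pole

$$
\frac{4K^2}{\bar\epsilon}\,h_\mu h_\nu\Big[\tfrac13\nabla_\mu\nabla_\nu+\tfrac1{12}\delta_{\mu\nu}(-\nabla^2+3m_0^2)\Big].
$$

At coincident points, the terms of order $\mathcal F^2$ are $m_0^2\Delta=-N\mathcal F^2/12$ and $\nabla_{(\mu}\nabla_{\nu)}\Delta=-N\hat E_{\mu\nu}/6\epsilon$. The counterterm graph is therefore

$$
\frac{K^2N}{\bar\epsilon}\,h_\mu h_\nu\Big[\frac{2}{9\epsilon}\hat E_{\mu\nu}+\frac1{18}\delta_{\mu\nu}\mathcal F^2\Big].\tag{24}
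$$

The counterterm for the $\hat h$ self-energy multiplies a scaleless integral and does not contribute.

The logarithms of $m_0$ cancel in the sum of Eqs. (23) and (24). Adding graphs (i) and (ii), we obtain the two-loop pole

$$
\boxed{\begin{aligned}
\frac1{(16\pi^2)^2}\Big\{&\frac1{8\epsilon}\Big(g'^2-43g^2+\tfrac43g^2r'^2\Big)\mathcal F^2-\frac{K^2}{72\epsilon}(\partial h)^2\mathcal F^2\\
&+K^2\Big(\frac1{9\epsilon^2}-\frac1{27\epsilon}\Big)h_\mu h_\nu\hat E_{\mu\nu}\Big\}.
\end{aligned}}\tag{25}
$$

## IX. Renormalization group equations

The photon-dependent divergences are absorbed by $\Theta$ and two $O(p^6)$ functions,

$$
\mathcal L\supset\tfrac14\Theta(h)\mathcal F^2+c_1(h)(\partial h)^2\mathcal F^2+c_2(h)h_\mu h_\nu\hat E_{\mu\nu}.\tag{26}
$$

A simple pole at $L$ loops contributes $-2L$ times its residue to $d\mathcal L/d\ln\mu$. We use a dot for $16\pi^2d/d\ln\mu$.

Eq. (15) adds the term $\mathcal Z(\partial h)^2$ to $\dot{\mathcal L}$, where $\mathcal Z=\mathcal M^2(4\rho^2-K)-3\rho KV'$. Keeping $h$ canonically normalized therefore adds $-\Theta'\int\mathcal Z\,dh$ to $\dot\Theta$.

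We combine this with Eqs. (19) and (25), using $(\rho\mathcal M^2)'=\mathcal M^2(\rho^2-K)$. The result is

$$
\begin{aligned}
\dot\Theta={}&14+4\Delta\kappa\Big(3-\frac{\rho V'}{m^2}\Big)+V''\Theta''+3(\rho^2V'-\chi)\Theta'\\
&+\frac1{16\pi^2}\Big(86g^2-2g'^2-\frac83g^2r'^2\Big),
\end{aligned}\tag{27}
$$

$$
\dot c_1=K\Big(\frac{\Delta\kappa}{m^2}-\frac34\rho\,\Theta'\Big)+\frac1{16\pi^2}\frac{K^2}{18},\tag{28}
$$

$$
\dot c_2=-\frac23\zeta_W+\frac1{16\pi^2}\frac{4K^2}{27}.\tag{29}
$$

Here $\chi'=\rho^2\mathcal M^2-\rho KV'$. The integration constant in $\chi$ is the freedom to choose the origin of $h$.

We have tested these equations in four ways.

1) **Linear realization.** Take $r=h$, $V=\frac\lambda4(r^2-v^2)^2$ and $\chi=\mathcal M^2/r$. The dimension-six operators give $\Theta=e^{-2}-2\mathcal Cr^2$ and $\Delta\kappa=(g/g')C_{HWB}r^2$, where $\mathcal C=C_{HW}/g^2+C_{HB}/g'^2-C_{HWB}/gg'$. The one-loop part of Eq. (27) becomes

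$$
\dot{\mathcal C}=\big(12\lambda-\tfrac92g^2-\tfrac32g'^2\big)\mathcal C+(8\lambda-6g^2)\,C_{HWB}/gg' .
$$

This is the known bosonic result for these three operators [19].

2) **Absence of double poles in $\Theta$ and $c_1$.** Two-loop double poles are fixed by inserting the one-loop counterterm into Eq. (19). By Eq. (15), this counterterm has $\Theta'=0$. Only ${\rm tr}\,\Omega^2$ can contribute to its $\Delta\kappa$.

The $W^3B$ term of ${\rm tr}\,\Omega^2$ gives $-g^2(1-r'^2)\mathcal F\Lambda$. The cross term with the curvature gives $4m^2K_\pi\mathcal F\Lambda$. These cancel for every $r(h)$, which extends the invariance found in Ref. [20] to the whole function $\Delta\kappa(h)$. Thus $\Theta$ and $c_1$ can have no double pole, in agreement with Eq. (25).

3) **The double pole in $c_2$.** Eq. (12) gives $\zeta_W$ the counterterm $2K^2/3\bar\epsilon$. Half of its insertion into Eq. (19) has coefficient $\frac12\cdot\frac13\cdot\frac23K^2=K^2/9$, again in agreement with Eq. (25).

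4) **The $r'^2$ term without Eq. (21).** The relevant vertex is $2m'\hat h\,a_\mu\cdot\nabla_\mu\xi$, up to a term in $\nabla\cdot a$ that gives no overall $\mathcal F^2$ pole. We applied to it the proper-time method used for graph (iii). In units of $m'^2\mathcal F^2/[(16\pi^2)^2\epsilon]$, the graph gives $4/3$. The counterterm graphs for the vector and Goldstone self-energies give $-1$ and $1/3$. The sum is $\frac23m'^2=g^2r'^2/6$, as in Eq. (25).

## X. Discussions and Conclusions

Eq. (14) completes the one-loop renormalization of the bosonic EWCL at first order in the anomalous couplings. In the Higgs–photon sector, Eqs. (27)–(29) contain all contributions of order $p^6$, at both one and two loops. We add three remarks.

1) Write $r^2=v^2+2\kappa_Vvh+\kappa_{2V}h^2+\dots$. The $h\gamma\gamma$ coupling receives no divergence from one loop of $\mathcal L_2$ [20]. Eq. (27) shows that it receives one at two loops:

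$$
\frac{d\,(v\Theta'(0))}{d\ln\mu}\bigg|_{\rm two\ loops}=-\frac{16}{3}\,\frac{g^2\,\kappa_V(\kappa_{2V}-\kappa_V^2)}{(16\pi^2)^2}.
$$

The decay $h\to\gamma\gamma$ is therefore logarithmically sensitive to the $hhWW$ coupling, and no double logarithm of the ultraviolet scale accompanies this term.

The dimension-six limit of the two-loop term is $\dot{\mathcal C}\supset\frac83g^2C_{H\Box}/16\pi^2$. It should be contained in Refs. [11]; we have not carried out that comparison. Eq. (27) holds to all orders in $h$ and does not require a linear realization.

2) In the Higgsless theory, Eq. (27) reduces to

$$
16\pi^2\frac{d\Theta}{d\ln\mu}=14+12\,\Delta\kappa+\frac{86g^2-2g'^2}{16\pi^2}.
$$

The first term is $-2(-\frac{29}4+\frac1{12}+\frac16)$, which combines the $W^2$, $B^2$ and $\mathcal L_1$ divergences of Ref. [3]. The other two terms are the complete $O(p^6)$ correction.

3) The running of an $O(p^4)$ coupling is defined only once the $O(p^6)$ operators have been chosen. For example, the structure $\Delta\kappa\,(\Box r/rm^2)\mathcal F^2$ in Eq. (19) is a higher-derivative operator, but the EOM turn part of it into a contribution to $\Theta$. Discarding it would lose the term $8\lambda C_{HWB}$ found in Sec. IX.

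Some parts of the $O(p^6)$ problem remain open. We have not computed the two-loop divergences of the pure Higgs sector or those with external $W$ and $Z$ bosons. Outside the $h^n\gamma\gamma$ couplings, we give Eq. (14) as a local density and have not reduced it to a minimal operator basis. Fermions are not included.
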